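\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{num}{}[section]
\newtheorem{remark}[num]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[num]{Theorem}
\newtheorem{lemma}[num]{Lemma}
\newtheorem{proposition}[num]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\pocc}{\mathcal{S}}

\begin{document}

\title[Norming functionals and products of projections]
{Norming functionals and convergence of averaged products of
projections in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Badea and Lyubich, the iterates of a convex combination
of products of contractive projections converge strongly if the space is
uniformly convex or uniformly smooth, or if it is reflexive and the
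projections satisfy Dye's condition. We give a short elementary proof
which treats the three cases together. It rests on one condition: a
functional that almost norms $Tx$, with almost no loss of norm, almost
norms $x$ as well. No spectral theory is involved, and the scalars may be
real or complex.
\end{abstract}

\maketitle

\section{Introduction and background}

\begin{num}
{\bf The subject of this paper.}
Let $T$ be a product of finitely many orthogonal projections in a Hilbert
space. The theorem of von Neumann \cite{vN} and Halperin \cite{Ha} says
that $T^n$ converges strongly, and Lapidus \cite{La} obtained the
analogous result for convex combinations. Versions for uniformly convex
spaces are due to Bruck and Reich \cite{BR} and to Reich \cite{Re}.
Badea and Lyubich \cite{BL} then treated all convex combinations of
products, under any one of three hypotheses. They show that the spectrum
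of $T$ can meet the unit circle only at $1$, and deduce the convergence
from the Katznelson--Tzafriri theorem \cite{KT} or, alternatively, from
the theory of almost periodic operators. The results on rates of
convergence in \cite{BGM} and \cite{BS} also follow the spectral approach.

Here we prove the full theorem of \cite{BL} directly. We introduce a class
of contractions which contains the given projections under each of the
three hypotheses. It is closed under products and convex combinations
almost by definition, and the convergence of iterates in this class
follows from the Hahn--Banach theorem and weak compactness.
\end{num}

\begin{num}
\label{num:spaces}
{\bf Spaces and operators.}
Throughout, $X$ is a Banach space, operators are linear and bounded, and a
\emph{contraction} is an operator of norm at most $1$.

The space $X$ is \emph{uniformly convex} if $\|x_n-y_n\|\to0$ whenever
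$\|x_n\|\le1$, $\|y_n\|\le1$ and $\|x_n+y_n\|\to2$. It is then
\emph{strictly convex}, that is, $\|x\|=\|y\|=\|x+y\|/2$ forces $x=y$.
The space is \emph{uniformly smooth} if $\|x+y\|+\|x-y\|=2+o(\|y\|)$ as
$y\to0$, uniformly over unit vectors $x$. Besides basic functional
analysis we use only two textbook facts \cite[Section 1.e]{LT}:
\emph{the dual of a uniformly smooth space is uniformly convex}, and
\emph{each of these two uniform properties implies reflexivity}.

In the proofs a complex space is regarded as a real one, and $X^*$ denotes
the space of bounded \emph{real}-linear functionals $X\to\mathbb R$. This
changes neither the norm nor the weak topology, so the above properties
and reflexivity are preserved. A strong limit of complex-linear operators
is, of course, complex-linear.
\end{num}

\begin{num}
{\bf Classes of contractions.}
The following conditions on a contraction $T$ are labelled as in
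\cite{BL}. The first two come from Amemiya and Ando \cite{AA}, the third
from Dye \cite{Dy}:
\begin{gather}
\label{S}\tag{S}
\|x_n\|\le1,\quad \|Tx_n\|\to1\quad\Longrightarrow\quad\|x_n-Tx_n\|\to0;\\
\label{W}\tag{W$'$}
\|Tx\|=\|x\|\quad\Longrightarrow\quad Tx=x;\\
\label{D}\tag{D}
\|T-rI\|\le1-r\quad\text{for some } r\in(0,1).
\end{gather}
We say that a contraction $T$ is of class \eqref{N} if, for all sequences
$(x_n)$ in the closed unit ball of $X$ and $(f_n)$ in the closed unit ball
of $X^*$,
\begin{equation}
\label{N}\tag{N}
f_n(Tx_n)\to1\quad\Longrightarrow\quad f_n(x_n)\to1.
\end{equation}
Thus \eqref{N} is a rule for cancelling $T$. Its conclusion has the same
form as its hypothesis, so it can be applied repeatedly. Moreover, vectors
and functionals enter it symmetrically, so uniform smoothness serves as
well as uniform convexity.
\end{num}

\begin{num}
{\bf Projections.}
An \emph{orthoprojection} is a contraction $P$ with $P^2=P$. Given
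orthoprojections $P_1,\dots,P_d$, we write $\pocc(P_1,\dots,P_d)$ for the
set of operators
\begin{equation}
\label{eq:T}
T=\sum_{i=1}^s\alpha_iW_i,\qquad \alpha_i>0,\qquad\sum_{i=1}^s\alpha_i=1,
\end{equation}
in which each $W_i$ is a finite product of some of the $P_k$, repetitions
being allowed. Let $F_T$ be the set of indices $k$ that appear in these
products.

\begin{mainthm}[Badea--Lyubich]
Let $P_1,\dots,P_d$ be orthoprojections in a real or complex Banach space
$X$, and let $T\in\pocc(P_1,\dots,P_d)$. Suppose that
\begin{itemize}
\item[(i)] $X$ is uniformly convex, or
\item[(ii)] $X$ is uniformly smooth, or
\item[(iii)] $X$ is reflexive and every $P_k$ satisfies \eqref{D}.
\end{itemize}
Then $T^n$ has a strong limit $T^\infty$, which is an orthoprojection.
If, moreover, every $P_k$ satisfies \eqref{W}, then
\begin{equation}
\label{eq:ran}
\Ran(T^\infty)=\bigcap_{k\in F_T}\Ran(P_k).
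\end{equation}
This extra assumption holds automatically if $X$ is strictly convex. In
particular, it holds if $X$ is uniformly convex, or both uniformly smooth
and strictly convex.
\end{mainthm}

Parts of this theorem are accessible by older methods that do not involve
the spectrum. In case (i) one shows that $T$ satisfies \eqref{S}, deduces
that $T^nx-T^{n+1}x\to0$, and applies the mean ergodic theorem; see
\cite{BR}, and \cite{NS} for Kakutani's argument in Hilbert space. In case
(iii) one shows that $T$ satisfies \eqref{D}, and then
$T^nx-T^{n+1}x\to0$ by a separate theorem of Ishikawa \cite{Is} and of
Edelstein and O'Brien \cite{EO}. In case (ii), dualizing the conclusion of
(i) gives only weak convergence, so an estimate in the operator norm is
required as well. That route needs two classes of contractions, with
closure properties and an asymptotic theorem for each. With \eqref{N}
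every step is done once, and no estimate in the operator norm is needed.

The closest antecedent of our convergence argument is the principle that
consecutive increments along an orbit add up with asymptotically no
cancellation. It underlies \cite{Is}, and was developed for strongly
nonexpansive, averaged and firmly nonexpansive maps in \cite{BR},
\cite{BBR} and \cite{RS}. Lemma \ref{lem:means} is a linear form of this
principle. The fixed point in Theorem \ref{thm:conv} is found as in the
classical proof of the mean ergodic theorem \cite{Yo}. Lemma
\ref{lem:proj} and the derivation of \eqref{eq:ran} are known arguments,
which appear in \cite{BL}; we include them in full. For $\|T\|=1$,
condition \eqref{N} says that Ardalani's approximated spatial numerical
range of $I$ relative to $T$ (see \cite[Definition 1.3]{Ma}) is $\{1\}$.
We know of no earlier use of this condition in the study of iterates.
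\end{num}

\begin{num}
{\bf Plan of the paper.}
Section 2 gives sufficient conditions for \eqref{N}, and Section 3
establishes two properties of this class. The Main Theorem follows in
Section 4. The Appendix, which is not needed for the proof, recovers the
spectral conclusion of \cite{BL}.
\end{num}

\section{Orthoprojections and condition (N)}

\begin{lemma}
\label{lem:proj}
An orthoprojection $P$ satisfies \eqref{S} if the space is uniformly
convex, and \eqref{W} if the space is strictly convex.
\end{lemma}

\begin{proof}
For every $x$,
$$2\|Px\|=\|P(x+Px)\|\le\|x+Px\|\le2\|x\|.$$
So $\|x_n\|\le1$ and $\|Px_n\|\to1$ give $\|x_n+Px_n\|\to2$, and uniform
convexity yields $\|x_n-Px_n\|\to0$. Likewise, $\|Px\|=\|x\|$ gives
$\|x+Px\|=2\|x\|$, and strict convexity yields $Px=x$.
\end{proof}

\begin{lemma}
\label{lem:suff}
A contraction $T$ is of class \eqref{N} if $T$ satisfies \eqref{S}, or
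$T^*$ satisfies \eqref{S}, or $T$ satisfies \eqref{D}.
\end{lemma}

\begin{proof}
Let $\|x_n\|\le1$, $\|f_n\|\le1$ and $f_n(Tx_n)\to1$. Then $\|Tx_n\|\to1$
and $\|T^*f_n\|\to1$. Hence, in the first two cases,
$$|f_n(x_n)-f_n(Tx_n)|\le
\min\bigl\{\|x_n-Tx_n\|,\ \|f_n-T^*f_n\|\bigr\}\to0.$$
In the third case $f_n(Tx_n)-rf_n(x_n)\le1-r$, so that
$$0\le r\bigl(1-f_n(x_n)\bigr)\le1-f_n(Tx_n)\to0.$$
In every case $f_n(x_n)\to1$.
\end{proof}

\section{Structure properties of the class (N)}

\begin{lemma}
\label{lem:semi}
Products and convex combinations of contractions of class \eqref{N} are
of class \eqref{N}.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be of class \eqref{N}, and let $\|x_n\|\le1$,
$\|f_n\|\le1$. If $f_n(ABx_n)\to1$, then cancelling $A$ gives
$f_n(Bx_n)\to1$, and cancelling $B$ gives $f_n(x_n)\to1$. If
$$\alpha f_n(Ax_n)+(1-\alpha)f_n(Bx_n)\to1,\qquad0<\alpha<1,$$
then $f_n(Ax_n)\to1$, because neither $f_n(Ax_n)$ nor $f_n(Bx_n)$ exceeds
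$1$. Cancelling $A$ again gives $f_n(x_n)\to1$.
\end{proof}

\begin{lemma}
\label{lem:means}
Let $T$ be of class \eqref{N}, and let $A$ be a convex combination of
$I,T,\dots,T^m$. If $\|x_n\|\le1$ and $\|T^mx_n\|\to1$, then
$\|Ax_n\|\to1$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem there are $f_n$ with $\|f_n\|\le1$ and
$f_n(T^mx_n)=\|T^mx_n\|\to1$. Cancelling one factor $T$ at a time, we get
$f_n(T^jx_n)\to1$ for $j=m,m-1,\dots,0$. Therefore
$1\ge\|Ax_n\|\ge f_n(Ax_n)\to1$.
\end{proof}

\section{Proof of the Main Theorem}

We first prove convergence for the whole class \eqref{N}.

\begin{theorem}
\label{thm:conv}
Let $T$ be a contraction of class \eqref{N} in a reflexive space $X$. Then
$T^n$ converges strongly to an orthoprojection onto $\Ker(I-T)$.
\end{theorem}

\begin{proof}
Fix $x\in X$. The closed convex hull $C$ of $\{T^jx:j\ge0\}$ is bounded,
hence weakly compact. It contains the means
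$u_m=\frac1m\sum_{j=0}^{m-1}T^jx$, so they have a weak cluster point
$u\in C$. Since $\|(I-T)u_m\|\le2\|x\|/m$, we have $Tu=u$.

Put $y=x-u$. The norms $\|T^ny\|=\|T^nx-u\|$ decrease to a limit $c$.
Suppose that $c>0$. As $u\in C$, there are an integer $m$ and a convex
combination $A$ of $I,T,\dots,T^m$ such that
$$\|Ay\|=\|Ax-u\|<c.$$
The unit vectors $x_n=T^ny/\|T^ny\|$ then satisfy
$$\|T^mx_n\|=\frac{\|T^{n+m}y\|}{\|T^ny\|}\to1,\qquad
\|Ax_n\|=\frac{\|T^nAy\|}{\|T^ny\|}\le\frac{\|Ay\|}{c}<1,$$
contrary to Lemma \ref{lem:means}. Thus $c=0$, that is, $T^nx\to u$.

The limit operator is a contraction which maps $X$ into $\Ker(I-T)$ and
fixes every vector of that subspace. So it is an orthoprojection onto
$\Ker(I-T)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{lem:proj}, condition \eqref{S} holds for every $P_k$ in case
(i). In case (ii) it holds for every $P_k^*$, these being orthoprojections
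in the uniformly convex space $X^*$. In case (iii) every $P_k$ satisfies
\eqref{D}. So the $P_k$ are of class \eqref{N} by Lemma \ref{lem:suff},
and so is $T$ by Lemma \ref{lem:semi}. Since $X$ is reflexive in all three
cases, Theorem \ref{thm:conv} shows that $T^n$ converges strongly to an
orthoprojection $T^\infty$ onto $\Ker(I-T)$.

Now let the $P_k$ satisfy \eqref{W}, as they do in a strictly convex space
by Lemma \ref{lem:proj}. A vector fixed by all $P_k$ with $k\in F_T$ is
fixed by $T$. Conversely, let $Tx=x$. From \eqref{eq:T} we get
$\|x\|\le\sum_i\alpha_i\|W_ix\|$, so $\|W_ix\|=\|x\|$ for every $i$. Write
$W_i=P_{k_l}\cdots P_{k_1}$. Then
$$\|x\|=\|W_ix\|\le\|P_{k_1}x\|\le\|x\|,$$
and $P_{k_1}x=x$ by \eqref{W}. Deleting this factor and repeating, we find
that every factor of $W_i$ fixes $x$. This proves \eqref{eq:ran}.
\end{proof}

\begin{remark}
The identity $P_k^2=P_k$ entered the proof of convergence only through
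Lemma \ref{lem:proj}. So in a reflexive space the iterates converge for
every convex combination of products of contractions of the three kinds
listed in Lemma \ref{lem:suff}, even when different kinds occur together.
\end{remark}

\section{Appendix: the boundary spectrum}

The two intermediate conclusions of the spectral proof also follow from
Lemma \ref{lem:means}.

\begin{proposition}
If $T$ is of class \eqref{N} in any Banach space, then
$\|T^n(I-T)\|\to0$. Consequently, in the complex case the spectrum of $T$
contains no point of the unit circle other than $1$.
\end{proposition}

\begin{proof}
The norms $c_n=\|T^n(I-T)\|$ decrease to a limit $c$. Suppose that $c>0$,
fix an integer $m>2/c$, and put $A=\frac1m\sum_{j=0}^{m-1}T^j$. Choose
unit vectors $z_n$ with $\|T^{n+m}(I-T)z_n\|\to c$, and let
$x_n=T^n(I-T)z_n/c_n$. Then $\|x_n\|\le1$ and $\|T^mx_n\|\to1$, whereas
$$\|Ax_n\|\le\frac{\|A(I-T)\|}{c}\le\frac{2}{mc}<1.$$
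This contradicts Lemma \ref{lem:means}, so $c=0$. If $\lambda$ is a point
of the spectrum with $|\lambda|=1$, then
$|1-\lambda|=|\lambda^n(1-\lambda)|\le c_n\to0$.
\end{proof}

The converse fails. In a Hilbert space with orthonormal basis $e_1,e_2$,
the contraction given by $Te_1=e_2$, $Te_2=0$ has $T^2=0$, but it violates
\eqref{N} with $x_n=e_1$ and
$f_n=\operatorname{Re}\langle\,\cdot\,,e_2\rangle$. Thus averaged products
of projections have a property strictly stronger than the spectral one,
and this is what allows us to do without the Katznelson--Tzafriri theorem.

\end{document}
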